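\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of the asymptotics of 3-solitary waves]{A short proof of the long-time asymptotics of 3-solitary waves for the damped nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the equation
\begin{align*}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0
\end{align*}
on $\R^d$, $1\leq d\leq 5$, with $\alpha>0$ and an energy sub-critical power $p>2$. Ishizuka showed that the solitons of any 3-solitary wave line up with alternating signs and separate logarithmically. We give a short proof of his theorem, with the same rates and without bootstrap arguments. The remainder is controlled by two almost decreasing functionals whose difference is coercive. The alignment follows from the almost monotonicity of one angle of the triangle of centers.
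\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\alpha>0$, $1\leq d\leq5$ and $p>2$, with $p<\frac{d+2}{d-2}$ if $d\geq3$. Our subject is the damped nonlinear Klein-Gordon equation
\begin{align}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,
\end{align}
for real-valued $u$. By \cite[Theorem 2.3]{BRS}, initial data in $\cH=H^1(\R^d)\times L^2(\R^d)$ give rise to a local solution $\vec u=(u,\partial_tu)$, continuous with values in $\cH$. With $F(u)=\frac{1}{p+1}|u|^{p+1}$, its energy obeys
\begin{align}\label{energy}
\frac{d}{dt}E(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2,\qquad E(\vec u)=\frac12\|\vec u\|_{\cH}^2-\int F(u).
\end{align}
We write $Q$ for the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$. The translates of $\pm Q$ are stationary solutions, called solitons.

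\subsection{Main result}
We study solutions that split into solitons as $t\to\infty$.

\begin{definition}\label{defK}
A solution $\vec u\in C([0,\infty);\cH)$ of \eqref{DNKG} is a \textit{$K$-solitary wave} if, for some signs $\sigma_1,\dots,\sigma_K\in\{-1,1\}$ and some $z:[0,\infty)\to(\R^d)^K$, we have as $t\to\infty$
\begin{align}\label{Ksoli}
\begin{gathered}
\Big\|u(t)-\sum_{k=1}^K\sigma_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\to0,\\
\min_{j\neq k}|z_j(t)-z_k(t)|\to\infty.
\end{gathered}
\end{align}
\end{definition}

Our aim is a simpler proof of the following theorem of Ishizuka.

\begin{theorem}[{\cite[Theorem 1.1]{I1}}]\label{main}
There is a constant $c_0=c_0(d,\alpha,p)$ with the following property. For every $3$-solitary wave $\vec u$, one can find $\sigma=\pm1$, $z_\infty\in\R^d$, $\omega_\infty\in S^{d-1}$ and $z_1,z_2,z_3:[0,\infty)\to\R^d$ such that
\begin{align}\label{main1}
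\Big\|u(t)-\sigma\sum_{k=1}^3(-1)^kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}
\end{align}
for all $t>0$, and, for $k=1,2,3$, as $t\to\infty$,
\begin{align}\label{main2}
z_k(t)=z_\infty+(k-2)\Big(\log t-\frac{d-1}{2}\log\log t+c_0\Big)\omega_\infty+O\Big(\frac{\log\log t}{\log t}\Big).
\end{align}
\end{theorem}

We obtain $c_0=\log c_\star$, with $c_\star$ as in \eqref{Fas}. Besides \eqref{energy}, we quote only the time-independent facts about $Q$ listed in Lemma \ref{known}. After the usual modulation, the proof has four steps.
\begin{enumerate}
\item The remainder is bounded by the size $\lambda$ of the interaction (Lemma \ref{remainder}). We use two functionals $\Phi_\pm$ that decrease up to $O(\lambda^2)$. They need not be coercive, so the unstable modes require no separate estimate. It is enough that $\Phi_+-\Phi_-$ is coercive.
\item The centers follow a gradient flow up to a small error, and the forces in a triangle cannot cancel. This gives $\lambda\sim t^{-1}$ and excludes three equal signs (Lemma \ref{rate}).
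\item Both the attraction and the repulsions close the angle at the soliton whose sign differs from the other two. Hence this angle tends to $0$ or $\pi$, and the limit $0$ is incompatible with separation (Lemma \ref{angle}).
\item Comparing the smaller and the larger of the two gaps determines both of them (Lemma \ref{gaps}).
\end{enumerate}

\subsection{Previous results}
Feireisl \cite{F} constructed the first multi-solitary waves of \eqref{DNKG}. C\^ote, Martel, Yuan and Zhao \cite{CMYZ} derived the interaction law and classified the 2-solitary waves. Ishizuka and Nakanishi \cite{IN} described the dynamics near them. For $d=1$, C\^ote, Martel and Yuan \cite{CMY} found the asymptotics of all global solutions. In higher dimensions, C\^ote and Du \cite{CD} constructed symmetric and collinear multi-solitary waves, and showed that the signs are never all equal.

The only earlier proof of Theorem \ref{main} for $d\geq2$ that we know is the one in \cite{I1}. It first obtains a weak bound on the remainder, from a spectral decomposition and a bootstrap on the unstable modes. A second bootstrap, together with the sign theorem of \cite{CD}, gives a repulsivity condition, under which a third gives the sharp bound. A fourth is used to show that the triangle of centers becomes isosceles, and the alignment is deduced from this. The sequels \cite{I2,I3,I4} treat more solitons and build on \cite[Section 3]{I1}. In particular, \cite[Section 2.3]{I4} removes the repulsivity condition from the sharp bound, for $d=2$ and one exceptional sign, but still starts from the weak bound. The present proof needs neither the weak bound, nor the sign theorem, nor the reduction to isosceles triangles.

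Several of our tools come from earlier work. The orthogonality condition \eqref{orth} is that of \cite{IN,I1}. Lemmas \ref{inter}, \ref{coer}, \ref{modul} and \ref{centers} are versions of standard statements in \cite{CMYZ,CD,IN,I1}, and we include their proofs. Correcting the energy by a cross term is classical for damped waves; see \cite{HJ} for a version that allows unstable equilibria. So is the use of indefinite Lyapunov functionals for exponential dichotomies \cite{Co}. Forward and backward integration against the slowly varying interaction appears in \cite[Section 2.3]{I4}. Step (2) is an argument of \L ojasiewicz type, and the gradient structure and gradient lower bounds also appear in \cite[Sections 3 and 4]{I4}. Finally, inner products of unit directions serve as variables in \cite{I2}, and the closing of the apex angle of an isosceles triangle is the mechanism behind \cite{I1}. What we add is the pair $\Phi_\pm$, and the observation that the angle is almost monotone for triangles of every shape, so that it can be treated before the side lengths.

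\subsection{Notation}
The bracket $\langle\cdot,\cdot\rangle$ stands for the $L^2$ product and for the duality between $H^{-1}$ and $H^1$. It acts componentwise on vectors such as $\nabla Q$. We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The positive constants $c,C$ may depend on the solution but not on time. In Sections 3 and 4, time-dependent estimates are asserted for all sufficiently large $t$.

\section{Basic properties of the ground state}

Put $Q(x)=q(|x|)$ and
\begin{align*}
h(r)=r^{-\frac{d-1}{2}}e^{-r},\qquad m=2\alpha\|\partial_1Q\|_{L^2}^2,\qquad L=-\Delta+1-pQ^{p-1}.
\end{align*}
Items (1) and (2) below are recalled in \cite[Section 1]{CMYZ}. Item (3) is contained in \cite[Lemma 2.1 (ii), (iv)]{CMYZ} and its proof.

\begin{lemma}\label{known}
\begin{enumerate}
\item For some $c_q>0$ and all $r>1$,
\begin{align*}
|q(r)-c_qh(r)|+|q'(r)+c_qh(r)|\lesssim r^{-1}h(r).
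\end{align*}
\item We have $L\nabla Q=0$, and $L\phi=-\nu_0^2\phi$ for some $\nu_0>0$ and some smooth $\phi$ with $\|\phi\|_{L^2}=1$ and $|\phi|+|\nabla\phi|\lesssim e^{-\sqrt{1+\nu_0^2}|x|}$. For some $c_L>0$ and all $v\in H^1$,
\begin{align}\label{Lcoer}
\langle Lv,v\rangle\geq c_L\|v\|_{H^1}^2-c_L^{-1}\big(\langle v,\phi\rangle^2+|\langle v,\nabla Q\rangle|^2\big).
\end{align}
\item For large $|y|$,
\begin{align}\label{two}
\|Q^{p-1}Q(\cdot+y)\|_{L^2}\lesssim h(|y|),\qquad
\langle\nabla(Q^p),Q(\cdot+y)\rangle=m\cF(|y|)\frac{y}{|y|},
\end{align}
where $\cF$ is continuous and
\begin{align}\label{Fas}
\cF(r)=c_\star h(r)\big(1+O(r^{-1})\big),\qquad c_\star=\frac{c_q}{m}\int Q^pe^{-x_1}dx>0.
\end{align}
\end{enumerate}
\end{lemma}

In particular, $|\nabla Q|+|\phi|\lesssim Q\lesssim e^{-|x|}$. Also, $Q\in H^3$ by its equation, and $2\alpha\langle\partial_iQ,\partial_jQ\rangle=m\delta_{ij}$ by radial symmetry.

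Next, fix $K\geq2$ and signs $\sigma_k$. To $z\in(\R^d)^K$ we associate
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\qquad \phi_k=\phi(\cdot-z_k),\qquad R=R[z]=\sum_kQ_k,\\
G=f(R)-\sum_kf(Q_k),\qquad \cL=-\Delta+1-f'(R),\\
D=\min_{j\neq k}|z_j-z_k|,\qquad \lambda=\sum_{j<k}h(|z_j-z_k|)\sim h(D).
\end{gather*}
We always take $D$ large. The interaction potential and its gradient are
\begin{align}\label{V}
V=-\sum_{j<k}\sigma_j\sigma_k\int_{|z_j-z_k|}^\infty\cF(r)\,dr,\quad
\nabla_{z_k}V=\sum_{j\neq k}\sigma_j\sigma_k\cF(|z_k-z_j|)\frac{z_k-z_j}{|z_k-z_j|}.
\end{align}
By \eqref{Fas}, $|V|+|\nabla V|\lesssim\lambda$.

\begin{lemma}\label{inter}
For all $k$ and all $j\neq k$, we have $\int|Q_jQ_k|\lesssim\lambda^{1/2}$ and
\begin{gather}
\|G\|_{L^2}+\|(f'(R)-f'(Q_k))Q_k\|_{L^2}\lesssim\lambda,\label{G1}\\
\|\cL\nabla Q_k\|_{L^2}+\|(\cL+\nu_0^2)\phi_k\|_{L^2}\lesssim\lambda,\label{G2}\\
\langle G,\nabla Q_k\rangle=m\nabla_{z_k}V+O(\lambda^{5/4}).\label{G3}
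\end{gather}
\end{lemma}

\begin{proof}
For $0<s'<s$, the triangle inequality gives $|Q_jQ_k|^s\lesssim e^{-s'D}e^{-(s-s')|x-z_k|}$. Hence
\begin{align*}
\int|Q_jQ_k|\lesssim e^{-3D/4}\lesssim\lambda^{1/2},\qquad \int|Q_jQ_k|^{3/2}\lesssim e^{-4D/3}\lesssim\lambda^{5/4}.
\end{align*}
At a given point $x$, choose $i$ so that $a=|Q_i(x)|$ is largest, and put $b=\sum_{j\neq i}|Q_j(x)|$. Then $b\lesssim a\lesssim1$. We have $|R-Q_k|\leq b$ if $k=i$, and $|Q_k|\leq b$ if $k\neq i$. Since $p>2$, Taylor's formula gives in both cases
\begin{align*}
|G|+|f'(R)-f'(Q_k)||Q_k|&\lesssim a^{p-1}b,\\
|G-f'(Q_k)(R-Q_k)||Q_k|&\lesssim a^{p-1}b^2\lesssim(ab)^{3/2}.
\end{align*}
The first line and \eqref{two} prove \eqref{G1}, and \eqref{G2} follows because $|\nabla Q_k|+|\phi_k|\lesssim|Q_k|$. The second line gives $\langle G,\nabla Q_k\rangle=\sum_{j\neq k}\langle\nabla(f(Q_k)),Q_j\rangle+O(\lambda^{5/4})$, which is \eqref{G3} by \eqref{two}.
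\end{proof}

We compensate for the negative directions of $\cL$ with the operator
\begin{align*}
Av=v-\frac{1}{c_L\nu_0^2}\sum_k\langle v,\phi_k\rangle\phi_k,
\end{align*}
which is bounded on $L^2$ and on $H^1$, uniformly in $z$.

\begin{lemma}\label{coer}
For $D$ large and $v\in H^1$,
\begin{align*}
\langle\cL v,Av\rangle\geq\frac{c_L}{2}\|v\|_{H^1}^2-c_L^{-1}\sum_k|\langle v,\nabla Q_k\rangle|^2.
\end{align*}
\end{lemma}

\begin{proof}
Take smooth functions $\chi_1,\dots,\chi_K$ such that $\sum_k\chi_k^2=1$ on $\R^d$, $\chi_k=1$ where $|x-z_k|\leq D/4$, and $|\nabla\chi_k|\lesssim D^{-1}$. As $D\to\infty$,
\begin{align*}
\Big\|f'(R)-\sum_j\chi_j^2f'(Q_j)\Big\|_{L^\infty}+\|(1-\chi_k)Q_k\|_{L^2}\to0.
\end{align*}
Moreover, $\sum_k|\nabla(\chi_kv)|^2=|\nabla v|^2+v^2\sum_k|\nabla\chi_k|^2$. We apply \eqref{Lcoer}, translated to $z_k$, to $\chi_kv$ and sum over $k$. This gives
\begin{align*}
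\langle\cL v,v\rangle+c_L^{-1}\sum_k\langle v,\phi_k\rangle^2\geq(c_L-o(1))\|v\|_{H^1}^2-c_L^{-1}\sum_k|\langle v,\nabla Q_k\rangle|^2.
\end{align*}
By \eqref{G2}, the left-hand side is $\langle\cL v,Av\rangle+O(\lambda\|v\|_{L^2}^2)$.
\end{proof}

\section{Dynamics of $K$-solitary waves}

Throughout this section, $\vec u$ is a $K$-solitary wave with $K\geq2$ and arbitrary signs. Given centers $z(t)$, we set
\begin{align*}
\ep=u-R[z],\qquad \eta=\partial_tu,\qquad N=\|(\ep,\eta)\|_{\cH}.
\end{align*}
Thus \eqref{Ksoli} says that $N\to0$ and $\lambda\to0$. By \eqref{DNKG} and the embedding $H^1\subset L^{p+1}$, the function $\eta$ is $C^1$ in time with values in $H^{-1}$.

\subsection{Modulation of the centers}

\begin{lemma}\label{modul}
The centers in \eqref{Ksoli} can be chosen so that, for large $t$, they are $C^1$ and
\begin{align}\label{orth}
\langle\eta+2\alpha\ep,\nabla Q_k\rangle=0\qquad(1\leq k\leq K).
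\end{align}
\end{lemma}

\begin{proof}
Let $\xi(t)$ be any centers satisfying \eqref{Ksoli}. We first make them continuous. Since $\partial_tu\to0$ in $L^2$, we have $R[\xi(t)]-R[\xi(n)]\to0$ in $L^2$ as $n\to\infty$, uniformly for $t\in[n,n+1]$. Translating by $\xi_k(n)$ and taking weak limits, we see that each $\xi_k(n)$ lies within $o(1)$ of a center $\xi_j(t)$ of the same sign. So $\xi(t)=\xi(n)+o(1)$ up to a sign-preserving permutation. We may therefore relabel the $\xi(n)$ inductively and interpolate linearly between them, without losing \eqref{Ksoli}.

Now consider the $C^1$ map $\Theta=(\Theta_k)_k$ given by
\begin{align*}
\Theta_k(t,y)=\big\langle\partial_tu(t)+2\alpha(u(t)-R[y]),\sigma_k\nabla Q(\cdot-y_k)\big\rangle.
\end{align*}
As $t\to\infty$, we have $\Theta(t,\xi(t))\to0$, and $\partial_y\Theta=m\,\mathrm{Id}+O(|y-\xi(t)|)+o(1)$ for $|y-\xi(t)|\leq1$. Hence, for large $t$, the map $y\mapsto y-m^{-1}\Theta(t,y)$ is a $\frac12$-contraction of a closed ball of small fixed radius about $\xi(t)$. Its fixed point $z(t)$ satisfies \eqref{orth} and $z(t)-\xi(t)\to0$. By uniqueness and the continuity of $\xi$, it agrees locally with the $C^1$ solution given by the implicit function theorem.
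\end{proof}

\subsection{Equations for the remainder and the centers}
From now on, $z$ is as in Lemma \ref{modul}. We have $|f(R+\ep)-f(R)-f'(R)\ep|\lesssim\ep^2+|\ep|^p$ and $H^1\subset L^3\cap L^{p+1}$. So \eqref{DNKG} becomes
\begin{align}\label{system}
\partial_t\ep=\eta+\sum_k\dot z_k\cdot\nabla Q_k,\qquad
\partial_t\eta=-2\alpha\eta-\cL\ep+G+O_{H^{-1}}(N^2).
\end{align}

\begin{lemma}\label{centers}
We have
\begin{align}\label{zdot}
\dot z=-\nabla V+O(\lambda^{5/4}+N^2),\qquad |\dot z|\lesssim\lambda+N^2,\qquad |\dot\lambda|\lesssim(\lambda+N^2)\lambda.
\end{align}
\end{lemma}

\begin{proof}
Differentiate \eqref{orth}. By \eqref{system} and Lemma \ref{inter},
\begin{align*}
0&=\langle G-\cL\ep,\nabla Q_k\rangle+2\alpha\sum_j\langle\dot z_j\cdot\nabla Q_j,\nabla Q_k\rangle+O(N^2+N|\dot z|)\\
&=m(\nabla_{z_k}V+\dot z_k)+O\big(\lambda^{5/4}+N^2+(\lambda^{1/2}+N)|\dot z|\big).
\end{align*}
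Absorbing the last term gives the second estimate, and substituting it back gives the first. The third follows from $|h'(r)|\lesssim h(r)$ for $r\geq1$.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{remainder}
We have $N\lesssim\lambda$. Consequently,
\begin{align}\label{flow}
\dot z=-\nabla V+O(\lambda^{5/4}),\qquad |\dot\lambda|\lesssim\lambda^2.
\end{align}
\end{lemma}

\begin{proof}
We use the three functionals
\begin{gather*}
\cE=\frac12N^2-\int\big(F(R+\ep)-F(R)-f(R)\ep\big),\\
\Psi=\cE+C_0\|\ep\|_{L^2}^2,\qquad J=\langle\eta,A\ep\rangle.
\end{gather*}
The integrand in $\cE$ is $O(\ep^2+|\ep|^{p+1})$. So all three are $O(N^2)$, and we can fix $C_0$ such that $\Psi\geq\frac14N^2$.

First, we compute their derivatives. Since $-\Delta R+R-f(R)=-G$, we have
\begin{align*}
\cE=E(\vec u)-E(R,0)+\langle G,\ep\rangle,\qquad \frac{d}{dt}E(R,0)=-\langle G,\partial_tR\rangle.
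\end{align*}
Also, $\partial_tR+\partial_t\ep=\eta$ and $\partial_tG=-\sum_k(f'(R)-f'(Q_k))\dot z_k\cdot\nabla Q_k$. Thus \eqref{energy} and \eqref{G1} give
\begin{align}\label{Edot}
\dot\cE=-2\alpha\|\eta\|_{L^2}^2+\langle G,\eta\rangle+\langle\partial_tG,\ep\rangle=-2\alpha\|\eta\|_{L^2}^2+O(\lambda N).
\end{align}
Put $B=\|\eta\|_{L^2}+\lambda+N^2$. By \eqref{system}, \eqref{zdot} and \eqref{G1},
\begin{align*}
\|\partial_t\ep\|_{L^2}+\|\partial_t(A\ep)\|_{L^2}+\|\partial_t\eta+\cL\ep\|_{H^{-1}}\lesssim B.
\end{align*}
By \eqref{orth}, $|\langle\ep,\nabla Q_k\rangle|^2\lesssim\|\eta\|_{L^2}^2\leq NB$. Hence \eqref{Edot} and Lemma \ref{coer} give
\begin{align}\label{Jdot}
|\dot\Psi|\lesssim NB,\qquad \dot J=-\langle\cL\ep,A\ep\rangle+O(NB)\leq-\frac{c_L}{2}N^2+CNB.
\end{align}

Second, for $M\geq1$ we define
\begin{align*}
\Phi_\pm=J+M\cE\pm\Psi.
\end{align*}
By \eqref{Edot} and \eqref{Jdot}, with $C_1$ independent of $M$,
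\begin{align*}
\dot\Phi_\pm\leq-\frac{c_L}{2}N^2-2\alpha M\|\eta\|_{L^2}^2+C_1N\big(\|\eta\|_{L^2}+M\lambda+N^2\big).
\end{align*}
Fix $M$ so large that $C_1N\|\eta\|_{L^2}\leq\frac{c_L}{8}N^2+2\alpha M\|\eta\|_{L^2}^2$. Since $N\to0$, Young's inequality yields $\dot\Phi_\pm\leq-\frac{c_L}{4}N^2+C\lambda^2$. Now fix $\mu>0$ with $\mu|\Phi_\pm|\leq\frac{c_L}{4}N^2$. Then, on some interval $[T,\infty)$,
\begin{align*}
\dot\Phi_++\mu\Phi_+\leq C\lambda^2,\qquad \dot\Phi_--\mu\Phi_-\leq C\lambda^2.
\end{align*}

Last, we integrate the first inequality over $[T,t]$, and the second over $[t,\infty)$, using that $\Phi_-$ is bounded:
\begin{align*}
\Phi_+(t)&\leq e^{-\mu(t-T)}\Phi_+(T)+C\int_T^te^{-\mu(t-s)}\lambda(s)^2ds,\\
-\Phi_-(t)&\leq C\int_t^\infty e^{-\mu(s-t)}\lambda(s)^2ds.
\end{align*}
By \eqref{zdot}, $\dot\lambda=o(\lambda)$. So, if $T$ was taken large enough, $\lambda(s)^2\leq e^{\mu|t-s|/2}\lambda(t)^2$ for all $s,t\geq T$. Both integrals are therefore $O(\lambda(t)^2)$, and the case $s=T$ shows that $e^{-\mu(t-T)}\lesssim\lambda(t)^2$. Adding the two inequalities, we find
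\begin{align*}
\frac12N^2\leq2\Psi=\Phi_+-\Phi_-\lesssim\lambda^2.
\end{align*}
Now \eqref{flow} follows from \eqref{zdot}.
\end{proof}

\section{Global dynamics of the three centers}

In this section $K=3$. The analysis of the centers uses only \eqref{flow} and $D\to\infty$.

\subsection{The size of the interaction}

\begin{lemma}\label{rate}
The signs $\sigma_1,\sigma_2,\sigma_3$ are not all equal, and
\begin{align}\label{sizes}
\lambda\sim t^{-1},\qquad D=(1+o(1))\log t,\qquad |z_j-z_k|\sim\log t\quad(j\neq k).
\end{align}
\end{lemma}

\begin{proof}
We first show that $|\nabla V|\gtrsim\lambda$. At a fixed time, label the centers so that
\begin{align*}
D=|z_1-z_2|\leq|z_2-z_3|\leq|z_1-z_3|=:r.
\end{align*}
By \eqref{V}, $\nabla_{z_1}V$ is the sum of a vector of length $\cF(D)$ parallel to $z_1-z_2$ and a vector of length $\cF(r)$ parallel to $z_1-z_3$. If $r\geq\frac32D$, then $\cF(r)\leq\frac12\cF(D)$. If $r<\frac32D$, the angle $\beta$ of the triangle at $z_1$ satisfies
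\begin{align*}
0\leq\cos\beta=\frac{D^2+r^2-|z_2-z_3|^2}{2Dr}\leq\frac{r}{2D}\leq\frac34,
\end{align*}
and the component of $\nabla_{z_1}V$ orthogonal to $z_1-z_3$ has length $\cF(D)\sin\beta$. In both cases $|\nabla V|\geq\frac12\cF(D)\gtrsim\lambda$.

By \eqref{flow}, it follows that $-\dot V=|\nabla V|^2+O(\lambda^{9/4})\sim\lambda^2\gtrsim|\dot\lambda|$. Since $V$ and $\lambda$ tend to $0$, integration over $[t,\infty)$ gives $V\gtrsim\lambda$. In particular $V>0$, so the signs are not all equal.

We now have $V\sim\lambda$, so $\frac{d}{dt}V^{-1}\sim1$, and hence $\lambda\sim V\sim t^{-1}$. The estimate for $D$ follows from $h(D)\sim\lambda$. Finally, $|\dot z|\lesssim t^{-1}$ gives $D\leq|z_j-z_k|\lesssim\log t$.
\end{proof}

\subsection{Alignment of the centers}
We label the solitons so that $\sigma_1=\sigma_2=-\sigma_3$. As in \cite{I1}, let
\begin{align*}
Z_1=z_1-z_3,\qquad Z_2=z_2-z_3,\qquad Z_0=Z_2-Z_1,\qquad D_k=|Z_k|.
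\end{align*}
We also write $\omega_k=Z_k/D_k$, $\cF_k=\cF(D_k)>0$ and $\kappa=\omega_1\cdot\omega_2$. By \eqref{flow} and \eqref{sizes}, we have $\cF_0+\cF_1+\cF_2\sim t^{-1}$ and
\begin{align}\label{Z}
\begin{aligned}
\dot Z_1&=2\cF_1\omega_1+\cF_2\omega_2+\cF_0\omega_0+O(t^{-5/4}),\\
\dot Z_2&=2\cF_2\omega_2+\cF_1\omega_1-\cF_0\omega_0+O(t^{-5/4}).
\end{aligned}
\end{align}

\begin{lemma}\label{angle}
We have $1+\kappa\lesssim t^{-1/4}$, and there is $\omega_\infty\in S^{d-1}$ such that
\begin{align*}
|\omega_1+\omega_\infty|+|\omega_2-\omega_\infty|\lesssim t^{-1/8}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\{j,k\}=\{1,2\}$. Insert $\omega_0=(D_2\omega_2-D_1\omega_1)/D_0$ in \eqref{Z} and take the component of $\dot Z_k$ orthogonal to $\omega_k$. This gives
\begin{align}\label{omega}
\dot\omega_k=a_k(\omega_j-\kappa\omega_k)+O(t^{-5/4}),\qquad a_k=\frac{1}{D_k}\Big(\cF_j+\frac{D_j}{D_0}\cF_0\Big),
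\end{align}
and therefore
\begin{align*}
\dot\kappa=(a_1+a_2)(1-\kappa^2)+O(t^{-5/4}).
\end{align*}
All three forces enter $a_1+a_2$ with a positive sign, so $a_1+a_2\sim(t\log t)^{-1}$ by \eqref{sizes}. Thus, for suitable $c,C>0$,
\begin{align*}
\frac{d}{dt}\big(\kappa-Ct^{-1/4}\big)\geq c\,\frac{1-\kappa^2}{t\log t}\geq0.
\end{align*}
As $\kappa$ is bounded, it has a limit $\kappa_\infty$, and $\kappa\leq\kappa_\infty+Ct^{-1/4}$. As $(t\log t)^{-1}$ is not integrable at infinity, $\kappa_\infty=\pm1$.

Suppose that $\kappa_\infty=1$. Then $\omega_2-\omega_1\to0$, and $D_2\lesssim D_0$ gives
\begin{align*}
\omega_0=\frac{D_2-D_1}{D_0}\,\omega_1+o(1).
\end{align*}
So $|D_2-D_1|/D_0\to1$. By continuity, and after exchanging $z_1$ and $z_2$ if necessary, $(D_2-D_1)/D_0\to1$. Then $\omega_0-\omega_1\to0$. Also $D_2-D_1\to\infty$, so $\cF_2=o(\cF_1)$. By \eqref{Z},
\begin{align*}
\dot D_0=\omega_0\cdot(\dot Z_2-\dot Z_1)=-2\cF_0-\cF_1+o(t^{-1})<0
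\end{align*}
for all large $t$. This contradicts $D_0\to\infty$.

Hence $\kappa_\infty=-1$, and $|\omega_1+\omega_2|^2=2(1+\kappa)\lesssim t^{-1/4}$. Since $|\omega_1-\kappa\omega_2|^2=1-\kappa^2$, \eqref{omega} gives $|\dot\omega_2|\lesssim t^{-9/8}$. The lemma follows with $\omega_\infty=\lim_{t\to\infty}\omega_2$.
\end{proof}

\subsection{The distances between neighboring solitons}

\begin{lemma}\label{gaps}
For $k=1,2$,
\begin{align*}
D_k=\log t-\frac{d-1}{2}\log\log t+\log c_\star+O\Big(\frac{\log\log t}{\log t}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Since $\kappa\leq0$ for large $t$, we have $D_0\geq\sqrt2D$, and so $\cF_0\lesssim t^{-5/4}$ by \eqref{sizes}. For $\{j,k\}=\{1,2\}$, \eqref{Z} and Lemma \ref{angle} then give
\begin{align*}
\dot D_k=2\cF_k+\kappa\cF_j+O(t^{-5/4})=2\cF_k-\cF_j+O(t^{-5/4}).
\end{align*}
Put $y_k=(c_\star h(D_k))^{-1}$, $y_-=\min(y_1,y_2)$ and $y_+=\max(y_1,y_2)$. As $D=\min(D_1,D_2)$, we have $y_-\sim t$. By \eqref{Fas} and \eqref{sizes},
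\begin{align*}
\frac{\dot y_k}{y_k}=\Big(1+\frac{d-1}{2D_k}\Big)\dot D_k=\frac{2}{y_k}-\frac{1}{y_j}+O\Big(\frac{1}{y_-\log t}\Big).
\end{align*}
The functions $y_\pm$ are locally Lipschitz, and at almost every time $\dot y_\pm=\dot y_k$ for an index $k$ with $y_k=y_\pm$. Hence, for almost every large $t$,
\begin{align*}
\dot y_-&\geq2-\frac{y_-}{y_+}-\frac{C}{\log t}\geq1-\frac{C}{\log t},\\
\dot y_+&\leq2-\frac{y_+}{y_-}\Big(1-\frac{C}{\log t}\Big)\leq1+\frac{C}{\log t}.
\end{align*}
Integrating and using $y_-\leq y_k\leq y_+$, we obtain $y_k=t+O(t/\log t)$. Taking logarithms,
\begin{align*}
D_k+\frac{d-1}{2}\log D_k=\log t+\log c_\star+O\Big(\frac{1}{\log t}\Big).
\end{align*}
Since $D_k\sim\log t$, this first gives $D_k=\log t+O(\log\log t)$. Therefore $\log D_k=\log\log t+O(\frac{\log\log t}{\log t})$, and substituting this back proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

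\begin{proof}[Proof of Theorem \ref{main}]
Take the centers of Lemma \ref{modul}, labeled as above. Put $c_0=\log c_\star$ and $\ell(t)=\log t-\frac{d-1}{2}\log\log t+c_0$. By Lemmas \ref{angle} and \ref{gaps},
\begin{align*}
|Z_1+\ell\omega_\infty|+|Z_2-\ell\omega_\infty|\lesssim\frac{\log\log t}{\log t}.
\end{align*}
Since $\sum_k\nabla_{z_k}V=0$, \eqref{flow} and \eqref{sizes} give $\sum_k\dot z_k=O(t^{-5/4})$. So $\frac13\sum_kz_k=z_\infty+O(t^{-1/4})$ for some $z_\infty\in\R^d$. From $z_3=\frac13\sum_kz_k-\frac13(Z_1+Z_2)$, we conclude that
\begin{align*}
|z_1-z_\infty+\ell\omega_\infty|+|z_3-z_\infty|+|z_2-z_\infty-\ell\omega_\infty|\lesssim\frac{\log\log t}{\log t}.
\end{align*}
Set $\sigma=\sigma_3$, and then exchange the labels $2$ and $3$. The $k$-th soliton now has sign $\sigma(-1)^k$, and \eqref{main2} holds. Lemmas \ref{remainder} and \ref{rate} give $N\lesssim\lambda\lesssim t^{-1}$, which is \eqref{main1} on some interval $[T,\infty)$. On $[0,T]$ we take $z_k(t)=z_k(T)$. The left-hand side of \eqref{main1} is bounded there, so \eqref{main1} holds for all $t>0$.
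\end{proof}

\end{document}
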